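\documentclass[11pt,oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pv}{p.v.}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
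\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Exceptional couplings of shell interactions]{On the exceptional couplings of two-dimensional relativistic shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two-dimensional Dirac operator with electrostatic and Lorentz scalar $\delta$-interactions, of strengths $\eps$ and $\mu$, on a closed Lipschitz curve, defined on functions of class $H^{1/2}$. We give a necessary and sufficient condition for its self-adjointness, and we find all sets which occur as the set of values of $\eps^2-\mu^2$ at which self-adjointness fails. These are exactly the $G_\delta$ sets that are relatively compact in $(0,\infty)$, contain $4$ and are invariant under $d\mapsto 16/d$. The Fredholm condition behind the known self-adjointness results is necessary up to a meagre set of couplings, but not up to a null set. The main tool is an inverse spectral result, which allows one to vary the norm of the Cauchy transform while freezing finitely many other singular values.
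\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first question about a Dirac operator with a $\delta$-potential on a hypersurface is for which coupling constants it is self-adjoint. It has been studied in many settings, starting from \cite{AMV}. For smooth closed curves in the plane only one critical combination of the constants is special \cite{BHOP}. For non-smooth curves and surfaces one has sufficient conditions \cite{Ben,BHSS,BPZ,PV}, and on general Lipschitz boundaries these come from the Fredholmness of a boundary integral operator. This leaves open whether Fredholmness is also necessary, and what the set of bad couplings can look like. We answer both questions for closed Lipschitz curves.

Our setting is that of Benhellal, Pankrashkin and Zreik \cite{BPZ}. With the Pauli matrices
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
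\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
the identity matrix $\sigma_0$ and the notation $\sigma\cdot x=x_1\sigma_1+x_2\sigma_2$, put $D:=-i\sigma\cdot\nabla+m\sigma_3$, where $m\in\rr$. Let $A$ be the self-adjoint realization of $D$ on $H^1(\rr^2,\cc^2)$. By a \emph{Lipschitz curve} we mean a Jordan curve $\Sigma\subset\rr^2\simeq\cc$ which is locally a rotated Lipschitz graph. Its interior and exterior are $\Omega_+$ and $\Omega_-$, and $\nu$ is the unit normal directed into $\Omega_-$. Let $H^{1/2}(\sigma,\rr^2\setminus\Sigma)$ consist of all $f=(f_+,f_-)$ with $f_\pm\in H^{1/2}(\Omega_\pm,\cc^2)$ and $Df_\pm\in L^2(\Omega_\pm,\cc^2)$. Such functions have one-sided traces $\gamma_\pm f\in L^2(\Sigma,\cc^2)$, see \cite[Lem.~4.1]{BHSS}. For $\eps,\mu\in\rr$ the expression $D+(\eps\sigma_0+\mu\sigma_3)\delta_\Sigma$ is realized by the symmetric operator
\[
B\equiv B_{\eps,\mu}:\ f\mapsto (Df_+,Df_-),
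\]
defined on those $f\in H^{1/2}(\sigma,\rr^2\setminus\Sigma)$ which satisfy
\begin{equation}\label{TC}
(\eps\sigma_0+\mu\sigma_3)\frac{\gamma_+f+\gamma_-f}{2}+i(\sigma\cdot\nu)(\gamma_+f-\gamma_-f)=0.
\end{equation}
The operator $B$ is self-adjoint if $\eps^2-\mu^2\le0$, see \cite[Cor.~4.3]{BPZ}, and for $\eps^2-\mu^2\neq 0$ its self-adjointness depends on $\Sigma$ and $\eps^2-\mu^2$ only \cite{DP}. So the problem is to understand the \emph{exceptional set}
\[
N(\Sigma):=\{\eps^2-\mu^2:\ B_{\eps,\mu}\text{ is not self-adjoint}\}\subset(0,\infty).
\]

Let $t$ be the multiplication by the unit tangent $i(\nu_1+i\nu_2)$, and set
\[
S_\Sigma g(x):=\frac{i}{\pi}\pv\int_\Sigma\frac{g(y)}{x-y}\,\rd y,\qquad
\cR:=\begin{pmatrix}0&S_\Sigma t^*\\ tS_\Sigma^*&0\end{pmatrix}.
\]
The Cauchy transform $S_\Sigma$ is bounded in $L^2(\Sigma)$ by \cite{CMM}, and $S_\Sigma^2=I$. The Fredholm condition of \cite{BHSS} and \cite[Thm.~4.1, Lem.~5.1]{BPZ} can be written as
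\[
N(\Sigma)\subset N_F(\Sigma):=\{d>0:\ 2/\sqrt d\in\spec_{\mathrm{ess}}\cR\}.
\]
The set $N_F(\Sigma)$ is contained in $\{4\}$ if $\Sigma$ is of class $C^1$, and it is an explicit interval around $4$ if $\Sigma$ is a curvilinear polygon (see the corrected version of \cite{BPZ}, which uses \cite{BR}). These examples suggest that $N(\Sigma)$ should be an interval and coincide with $N_F(\Sigma)$. Both guesses are wrong in general. We prove the following:
\begin{itemize}
\item[(A)] Let $\eps^2-\mu^2=d>0$ and $\lambda=2/\sqrt d$. Then $B$ is self-adjoint if and only if $\ker(\cR-\lambda)$ is finite-dimensional and the equation $(\cR-\lambda)g=f$ is solvable in $L^2(\Sigma,\cc^2)$ for every $f\in H^{1/2}(\Sigma,\cc^2)$ orthogonal to this kernel (Theorem~\ref{thm-crit}).
\item[(B)] A set $N\subset\rr$ is the exceptional set of some Lipschitz curve if and only if
\begin{equation}\label{cond}
\begin{gathered}
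N\text{ is a $G_\delta$ set, relatively compact in }(0,\infty),\\
4\in N,\qquad 16/d\in N\text{ for all }d\in N.
\end{gathered}
\end{equation}
The curve can be chosen $C^\infty$-smooth outside a single point (Theorems~\ref{thm-nec} and~\ref{thm-main}).
\item[(C)] The set $N_F(\Sigma)\setminus N(\Sigma)$ is meagre for every Lipschitz curve (Corollary~\ref{cor-meagre}). Nevertheless, for any $c>1$ there is a curve for which $N_F(\Sigma)\supset[4/c,4c]$ while $N(\Sigma)$ has measure zero (Corollary~\ref{cor-null}).
\end{itemize}
The main result is (B). It shows, for example, that on a suitable curve the operator $B$ with $\eps^2-\mu^2\in[1,16]$ is self-adjoint precisely when $\eps^2-\mu^2$ is a rational number different from $4$. It also shows that $|\eps|\le|\mu|$ is the largest range of couplings for which self-adjointness holds on all Lipschitz curves.

The curves in (B) carry infinitely many small bumps. A bump of size $r$ spoils the self-adjointness when $\lambda$ is within a distance of about $\sqrt r$ from a singular value of its Cauchy transform. We let the largest singular values of the bumps run through the required set. The difficulty is that the other singular values move as well, and by (C) they would produce unwanted exceptional couplings if they swept out an interval. Sections~\ref{sec-graph} and~\ref{sec-move} show how to freeze them.

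\begin{remark}
Condition (A) is an analog of the Simon--Wolff criterion for rank one perturbations \cite{SW}, and the category argument in (C) is that of Gordon \cite{Gor} and del Rio, Makarov and Simon \cite{DMS}. Prescribing a finite part of a spectrum is a theme due to Colin de Verdi\`ere \cite{CdV}. Generic simplicity for the related Neumann--Poincar\'e operator is studied in \cite{AKMP}, and Lipschitz boundaries with structure at infinitely many scales were used to obtain counterexamples for the double layer operator in \cite{CWS,CS}. We do not discuss the self-adjoint extensions of $B$ at exceptional couplings, nor the three-dimensional case.
\end{remark}

\section{Preparations for the proof}

The mass term is a bounded symmetric perturbation, so we take $m=0$. Scalar products are linear in the first argument. We write
\[
\cH:=L^2(\Sigma,\cc^2),\qquad \cV:=H^{1/2}(\Sigma,\cc^2),
\]
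and $\gamma:H^1(\rr^2,\cc^2)\to\cV$ is the trace map, which is onto. For $z=\pm i$ the operator $D-z$ has the fundamental solution
\[
\phi_z(x)=\frac{z}{2\pi}K_0(|x|)\sigma_0+\frac{i}{2\pi|x|}K_1(|x|)\,\sigma\cdot x,
\]
with the modified Bessel functions $K_j$. Let $\Phi_zg:=\phi_z*(g\delta_\Sigma)$, and let $\cC_z$ be the principal value operator in $\cH$ with the kernel $\phi_z(x-y)$. It is known, see \cite[Sec.~4]{BHSS} and \cite[Sec.~2]{BPZ}, that $\Phi_z$ is bounded from $\cH$ to $H^{1/2}(\sigma,\rr^2\setminus\Sigma)$ and that
\begin{equation}\label{facts}
\Phi_{\bar z}^*=\gamma(A-z)^{-1},\qquad
\gamma_\pm\Phi_z=\mp\tfrac i2\,\sigma\cdot\nu+\cC_z,\qquad \cC_z^*=\cC_{\bar z}.
\end{equation}
The kernel of $\frac12\cR$ is the leading term $\frac{i\sigma\cdot(x-y)}{2\pi|x-y|^2}$ of $\phi_z(x-y)$.

\begin{lemma}\label{lem-smooth}
The operators $M_z:=\cC_z-\frac12\cR$ and $[\cR,\chi]$, with $\chi\in C_c^\infty(\rr^2)$, are compact from $\cH$ to $\cV$.
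\end{lemma}

\begin{proof}
Both kernels satisfy $|k(x,y)|\le C(1+|\log|x-y||)$ and $|\nabla_xk(x,y)|\le C/|x-y|$. By the Schur test, the corresponding operator $K$ satisfies, in the arclength parametrization,
\[
\|Kg(\cdot+h)-Kg\|\le Ch|\log h|\,\|g\|,\qquad 0<h<\tfrac12 .
\]
Hence $K$ is bounded from $\cH$ to $H^s(\Sigma,\cc^2)$ for all $s<1$.
\end{proof}

For $|\eps|\ne|\mu|$ put
\[
\Lambda:=(\eps\sigma_0+\mu\sigma_3)^{-1}+\tfrac12\cR,\qquad \Lambda_z:=\Lambda+M_z.
\]
The next lemma is a standard consequence of the resolvent constructions in \cite{BHSS,BPZ}.

\begin{lemma}\label{lem-range}
The operators $\Lambda_{\pm i}$ are injective and have dense ranges. The operator $B$ is self-adjoint if and only if $\cV\subset\ran\Lambda_z$ for both $z=\pm i$.
\end{lemma}

\begin{proof}
Let $f\in\dom B$, $v:=(B-z)f$ and $g:=i(\sigma\cdot\nu)(\gamma_+f-\gamma_-f)$. Then $(D-z)f=v+g\delta_\Sigma$ in $\rr^2$, so $f=(A-z)^{-1}v+\Phi_zg$. By \eqref{facts}, a function of this form, with any $v\in L^2(\rr^2,\cc^2)$ and $g\in\cH$, belongs to $\dom B$ if and only if $\Lambda_zg=-\Phi_{\bar z}^*v$. Taking $v=0$ and using the symmetry of $B$ we see that $\Lambda_z$ is injective. Its range is dense because $\Lambda_z^*=\Lambda_{\bar z}$. Finally, $B-z$ is onto if and only if $\ran\Lambda_z$ contains $\ran\Phi_{\bar z}^*=\cV$.
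\end{proof}

If a bounded operator $T$ in $\cH$ is injective and $\cV\subset\ran T$, then $T^{-1}:\cV\to\cH$ is bounded by the closed graph theorem. We will use this without comment, together with the following observation.

\begin{lemma}\label{lem-abs}
Let $T=T_1(I+K)$ be self-adjoint, where $K$ is compact and $T_1$ is bounded, injective and has dense range. Then $\dim\ker T<\infty$ and $\ran T=\ran T_1\cap(\ker T)^\perp$.
\end{lemma}

\begin{proof}
Let $n:=\dim\ker T=\dim\ker(I+K)$. Then $\ran T$ has codimension $n$ in $\ran T_1$. It is contained in $\ran T_1\cap(\ker T)^\perp$, which also has codimension $n$ in $\ran T_1$, as $\ran T_1$ is dense.
\end{proof}

\section{Self-adjointness for general Lipschitz curves}

A bounded self-adjoint operator $T$ in $\cH$ will be called \emph{admissible} if
\[
\dim\ker T<\infty\quad\text{and}\quad \cV\cap(\ker T)^\perp\subset\ran T.
\]

\begin{theorem}\label{thm-crit}
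Let $d:=\eps^2-\mu^2>0$ and $\lambda:=2/\sqrt d$. Then $B$ is self-adjoint if and only if $\cR-\lambda$ is admissible.
\end{theorem}

\begin{proof}
As in \cite{DP}, we use a congruence. For $y^2=|\eps+\mu|/\sqrt d$ and $Y=\diag(y,-y^{-1}\sgn\eps)$ one has $Y\Lambda Y=\frac12(\sgn\eps)(\lambda-\cR)$. So $\cR-\lambda$ is admissible if and only if $\Lambda$ is.

If $B$ is self-adjoint, then $\cV\subset\ran\Lambda_i$ and $\Lambda=\Lambda_i(I-\Lambda_i^{-1}M_i)$ with a compact operator $\Lambda_i^{-1}M_i$. By Lemma~\ref{lem-abs}, $\Lambda$ is admissible.

Conversely, let $\Lambda$ be admissible. Choose a basis $(u_k)$ of $\ker\Lambda$ and $f_j\in\cV$ with $\langle f_j,u_k\rangle=\delta_{jk}$. Put $M:=\sum_j\langle\cdot,f_j\rangle f_j$ and $T:=\Lambda+M$. If $Tg=0$, then the scalar products with the $u_k$ give $Mg=0$, hence $g\in\ker\Lambda$ and $g=0$. Since $Tu_k=f_k$, the range of $T$ contains all $f_k$ and $\ran\Lambda$, and therefore $\cV$. Thus
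\[
\Lambda_z=T\big(I+T^{-1}(M_z-M)\big).
\]
The second factor is an injective compact perturbation of $I$, so it is onto. Hence $\ran\Lambda_z\supset\cV$, and Lemma~\ref{lem-range} applies.
\end{proof}

\begin{corollary}\label{cor-meagre}
The set $N_F(\Sigma)\setminus N(\Sigma)$ is meagre.
\end{corollary}

\begin{proof}
The boundary of a closed set is nowhere dense, so it suffices to consider an open interval $J\subset\spec\cR$. As $\cV$ is dense in $\cH$, Baire's theorem in $\cV$ gives $f\in\cV$ whose spectral measure $\varrho$ for $\cR$ charges every open subinterval of $J$. The function
\[
\Gamma(\lambda):=\int(x-\lambda)^{-2}\,\rd\varrho(x)
\]
is lower semicontinuous. If $\Gamma\le C$ on an open interval $J'\subset J$, then $\varrho(J'')\le C|J''|^2$ for all subintervals $J''\subset J'$, which gives $\varrho(J')=0$, a contradiction. Hence $\Gamma=\infty$ on a dense $G_\delta$ subset of $J$. For $\lambda$ in this subset we have $f\notin\ran(\cR-\lambda)$. So $\cR-\lambda$ is not admissible there, except possibly at the countably many eigenvalues.
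\end{proof}

\begin{theorem}\label{thm-nec}
For any Lipschitz curve $\Sigma$ the set $N(\Sigma)$ satisfies \eqref{cond}.
\end{theorem}

\begin{proof}
We may take $\mu=0$. By \eqref{TC}, the unitary map $(f_+,f_-)\mapsto(f_+,-f_-)$ transforms $B_{\eps,0}$ into $B_{-4/\eps,0}$, which gives the well-known invariance under $d\mapsto16/d$. As $\cR-\lambda$ is admissible for $\lambda>\|\cR\|$, it follows that $N(\Sigma)\subset[4\|\cR\|^{-2},4\|\cR\|^2]$.

By Lemma~\ref{lem-range} and the range inclusion theorem of Douglas \cite{Dou}, $B$ is self-adjoint if and only if there is $n\in\mathbb N$ with
\[
\|\Phi_zg\|_{L^2(\rr^2)}\le n\|(\eps^{-1}+\cC_z)g\|\quad\text{for all }g\in\cH,\ z=\pm i.
\]
For fixed $n$ this is a closed condition on $\eps>0$, so $N(\Sigma)$ is a $G_\delta$ set.

It remains to show that $4\in N(\Sigma)$. Assume that $B_{2,0}$ is self-adjoint. Then $\Lambda=\frac12(I+\cR)$, and $\ran\Lambda_i$ contains both $\cV$ and $\ran\Lambda$. Write $\mathsf n:=\sigma\cdot\nu$. One has
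\[
\cR\mathsf n=\diag(-iS_\Sigma,\,itS_\Sigma^*t^*),\qquad tS_\Sigma^*t^*g=-\overline{S_\Sigma\bar g},\qquad \cR\mathsf n\cR=-\mathsf n .
\]
The operator $S_\Sigma$ commutes with the complex derivative along $\Sigma$, so it is bounded in $H^1(\Sigma)$ and, by interpolation, in $H^{1/2}(\Sigma)$. Hence $\cR\mathsf n\cV\subset\cV$, and $\mathsf n=2\Lambda\mathsf n-\cR\mathsf n$ shows that $\mathsf n\cV\subset\ran\Lambda_i$. Consider the involutions
\[
\Gamma_1:=-i\mathsf n\cR\sigma_3=\diag(S_\Sigma^*,\,tS_\Sigma t^*),\qquad \Gamma_2:=i\mathsf n\sigma_3 .
\]
Since $\sigma_3$ anticommutes with $\cR$, we have $\Gamma_2\Lambda=\Lambda\Gamma_1$. Fix $x_0\in\Omega_+$ and let $\chi(x):=x-x_0$. By Lemma~\ref{lem-smooth} and the above inclusions,
\[
\Gamma_2\Lambda_i=\Lambda_i(\Gamma_1+\text{compact}),\qquad
\chi^{\pm1}\Lambda_i=\Lambda_i(\chi^{\pm1}+\text{compact}).
\]
Put $U_j^\pm:=\frac12\chi^{\pm1}(I+\Gamma_j)+\frac12(I-\Gamma_j)$. Then $U_2^\pm\Lambda_i=\Lambda_i(U_1^\pm+\text{compact})$. The multiplication operators $U_2^\pm$ are inverse to each other and $\Lambda_i$ is injective. Therefore $U_1^+$ is a compact perturbation of an invertible operator and has index $0$.

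On the other hand, let $P:=\frac12(I+S_\Sigma)$. Up to a unitary equivalence,
\[
U_1^+=(P\bar\chi+I-P)^*\oplus(\chi P+I-P).
\]
For a continuous nonvanishing $a$ the operators $aP+I-P$ and $Pa+I-P$ are Fredholm, with index equal to minus the winding number of $a$, see \cite{BK}. So $U_1^+$ has index $-2$, a contradiction.
\end{proof}

\section{Cauchy transform on graphs}\label{sec-graph}

For a compactly supported Lipschitz function $\varphi:\rr\to\rr$ put
\[
\zeta_\varphi(x):=x+i\varphi(x),\qquad e_\varphi:=\sqrt{\zeta_\varphi'}\quad(\text{principal branch}),
\]
and consider in $L^2(\rr)$ and $L^2(\rr,\cc^2)$ the operators
\[
S_\varphi g(x):=\frac i\pi\pv\int_\rr\frac{e_\varphi(x)e_\varphi(y)}{\zeta_\varphi(x)-\zeta_\varphi(y)}g(y)\,\rd y,\qquad
R_\varphi:=\begin{pmatrix}0&S_\varphi\\S_\varphi^*&0\end{pmatrix}.
\]
It follows from \cite{CMM} that $S_\varphi$ is bounded in $L^p$ for $1<p<\infty$, with a bound depending only on $p$ and $\|\varphi'\|_\infty$, and that it depends real-analytically on $\varphi'\in L^\infty$. Moreover, $S_\varphi^2=I$ and $S_\varphi^*g=-\overline{S_\varphi\bar g}$. Consequently,
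\[
\sigma_3R_\varphi\sigma_3=-R_\varphi,\qquad \sigma_1R_\varphi\sigma_1=R_\varphi^{-1},
\]
and $R_\varphi$ commutes with the antiunitary map $\cJ(u_1,u_2):=(-\bar u_2,\bar u_1)$. Note that $\cJ u(x)\perp u(x)$ at each point.

For a M\"obius map $\mathfrak m$ one has
\begin{equation}\label{moeb}
\frac{\sqrt{\mathfrak m'(w)}\sqrt{\mathfrak m'(w')}}{\mathfrak m(w)-\mathfrak m(w')}=\frac1{w-w'},
\end{equation}
which expresses the M\"obius invariance of the Cauchy transform, cf.\ \cite{BE}. In particular, translations and dilations of the graph change $R_\varphi$ by a unitary change of variables.

We also need the Kerzman--Stein operator \cite{KS}, in the form
\[
Q_\varphi:=R_\varphi-R_\varphi^{-1}=\begin{pmatrix}0&S_\varphi-S_\varphi^*\\S_\varphi^*-S_\varphi&0\end{pmatrix}.
\]
The kernel of $S_\varphi-S_\varphi^*$ is
\begin{equation}\label{KSk}
-\frac2\pi\Im\frac{e_\varphi(x)e_\varphi(y)}{\zeta_\varphi(x)-\zeta_\varphi(y)}.
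\end{equation}
It is bounded by $C/|x-y|$, where $C$ depends only on $\|\varphi'\|_\infty$, and it vanishes unless $x$ or $y$ lies in $\supp\varphi$.

Let $\cB$ be the space of real $C^\infty$ functions with compact support in $(-1,1)$, with the norm $\|\varphi'\|_\infty$. Its elements will be called \emph{profiles}. For a profile the kernel \eqref{KSk} is smooth and square integrable. So the spectrum of $R_\varphi$ in $(1,\infty)$ consists of isolated eigenvalues, and their multiplicities are even because of $\cJ$. We list them, with halved multiplicities, as
\[
\|S_\varphi\|=s_1(\varphi)\ge s_2(\varphi)\ge\dots,
\]
and complete the list by $1$'s if it is finite. These are the singular values of $S_\varphi$ which exceed $1$. With $\kappa(s):=s-1/s$, the nonzero eigenvalues of $Q_\varphi$ are the numbers $\pm\kappa(s_j)$ with $s_j>1$, four for each $j$ and each sign. The functions $s_j$ are continuous on $\cB$. We call $s_j(\varphi)$ \emph{simple} if it exceeds $1$ and occurs once in the list. In that case $s_j$ is smooth near $\varphi$.

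Let $\supp\varphi\subset[-a,a]$ with $a<1$, and let $R_\varphi u=\rho u$ with $\rho>1$ and $\|u\|=1$. The identity $\kappa(\rho)u=Q_\varphi u$ and \eqref{KSk} show that $u$ is smooth. They also show that $u$ extends from $\{|x|>a\}$ to a holomorphic function on $\{|\Re w|>a\}$ and near $\infty$, with
\begin{equation}\label{tail}
|u(w)|\le\frac{C}{|\Re w|-a},\qquad
\Big|u(x)-\frac{\omega(u)}x\Big|\le\frac C{x^2}\quad(|x|\ge2).
\end{equation}
Here $C$ depends only on bounds for $\|\varphi'\|_\infty$ and $1/(\rho-1)$. The vector $\omega(u)\in\cc^2$ and the values $u(x)$, $|x|>a$, depend continuously on $(\varphi,\rho,u)\in\cB\times(1,\infty)\times L^2$.

Let $f_+$ and $f_-$ be the restrictions of the Cauchy integral
\[
f(w):=\frac1{2\pi i}\int_\rr\frac{u_2(y)e_\varphi(y)}{\zeta_\varphi(y)-w}\,\rd y
\]
to the domains above and below the graph of $\varphi$. By the Plemelj formulas,
\begin{equation}\label{plem}
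e_\varphi\,f_\pm\circ\zeta_\varphi=\tfrac12(\rho u_1\pm u_2).
\end{equation}
In particular, $u$ cannot vanish on an interval: otherwise $f_\pm\equiv0$ and $u\equiv0$.

Our first lemma transplants $u$ to a deformed graph, with an exactly known error.

\begin{lemma}\label{lem-def}
Let $\varphi$ and $u$ be as above, and let $\psi$ be a real Lipschitz function with compact support in $\{|x|>a\}$. Write $\zeta=\zeta_\psi$, $e=e_\psi$, and define
\[
u^\psi:=\big(u_1(\bar\zeta)\bar e,\ u_2(\zeta)e\big)\ \text{ on }\supp\psi,\qquad u^\psi:=u\ \text{ elsewhere}.
\]
Then $(R_{\varphi+\psi}-\rho)u^\psi$ vanishes outside $\supp\psi$, and on $\supp\psi$ it equals
\[
\rho\big(u_1(\zeta)e-u_1(\bar\zeta)\bar e,\ u_2(\bar\zeta)\bar e-u_2(\zeta)e\big).
\]
\end{lemma}

\begin{proof}
By \eqref{plem}, $f_\pm$ extend to $\{|\Re w|>a\}$ as $\frac12(\rho u_1\pm u_2)$. They are therefore holomorphic above, respectively below, the graph of $\varphi+\psi$, continuous up to it, and $O(1/|w|)$ at infinity. By Cauchy's formula the functions $g_\pm:=e_{\varphi+\psi}\,f_\pm\circ\zeta_{\varphi+\psi}$ satisfy $S_{\varphi+\psi}g_\pm=\pm g_\pm$. Since $g_+-g_-=u_2^\psi$, we obtain $S_{\varphi+\psi}u_2^\psi=g_++g_-$. This equals $\rho u_1(\zeta)e$ on $\supp\psi$ and $\rho u_1$ elsewhere, which gives the first component. For the second one apply this to $\cJ u$ and use $(\cJ u)^\psi=\cJ u^\psi$.
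\end{proof}

\begin{lemma}\label{lem-had}
If $s_1(\varphi)$ is simple, then the differential $\rd s_1(\varphi)$ is nonzero.
\end{lemma}

\begin{proof}
We drop the subscript $\varphi$. Let $\rho:=s_1(\varphi)$, and let $u$ be a normalized eigenfunction. For $\eta\in\cB$ put $\beta:=i\eta/\zeta'$ and $X:=\beta\partial_x+\frac12\beta'$. The derivatives of $\zeta$ and $e$ in the direction $\eta$ are $\beta\zeta'$ and $Xe$. So the derivative of the kernel $k$ of $S$ is $(X_x+X_y)k$, and the derivative of $S$ is $XS-SX$. Using $Su_2=\rho u_1$ and $S^*u_1=\rho u_2$ we find
\[
\rd s_1(\varphi)\eta=2\rho\Re\big(\langle Xu_1,u_1\rangle-\langle Xu_2,u_2\rangle\big)
=-2\rho\int\frac{\eta\,\mathsf j}{|\zeta'|^2}\,\rd x,
\]
where $\mathsf j:=\Im(u_1'\bar u_1-u_2'\bar u_2)$. Assume that $\rd s_1(\varphi)=0$. Then $\mathsf j=0$ on $(-1,1)$ and, by analyticity, on $\rr$.

Let $f$ and $h$ be the Cauchy integrals associated with $u$ and $\cJ u$, and let $W:=fh'-hf'$. By \eqref{plem}, the boundary values of $W$ on the graph satisfy $e^4(W_+-W_-)=-i\rho\,\mathsf j=0$. So $W$ is entire. It tends to zero at infinity, hence $W\equiv0$, and $f_+$ and $h_+$ are linearly dependent. By \eqref{plem}, a nonzero linear combination $v$ of $u$ and $\cJ u$ then satisfies $\rho v_1+v_2=0$. Thus $v_1\ne0$ and $S^*v_1=\rho v_2=-\rho^2v_1$, which contradicts $(S^*)^2=I$.
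\end{proof}

Next we compute the effect of a very small additional bump. For $\psi\in\cB$ and $\rho>s_1(\psi)$ put
\[
b_\psi:=\Im e_\psi,\qquad T_\psi:=S_\psi^*S_\psi,\qquad
\alpha_\psi(\rho):=2\rho\Big\langle\frac{\rho^2+T_\psi}{\rho^2-T_\psi}\,b_\psi,b_\psi\Big\rangle .
\]
Clearly $\alpha_\psi(\rho)>0$ if $\psi\ne0$.

\begin{lemma}\label{lem-probe}
Let $\varphi_n\to\varphi$ in $\cB$, with all supports in $[-a,a]$, and let $a<x_0<1$. For $\psi\in\cB$ put $\psi_r(x):=r\psi((x-x_0)/r)$, and let $r_n\to0^+$.
\begin{itemize}
\item[(a)] For each $j$, the numbers $s_j(\varphi_n+\psi_{r_n})$ converge to the $j$-th largest term of the union of the lists $(s_k(\varphi))$ and $(s_k(\psi))$.
\item[(b)] Let $\rho>s_1(\psi)$ be an eigenvalue of $R_\varphi$, and let $E_n$ be the spectral subspace of $R_{\varphi_n}$ for the eigenvalues tending to $\rho$. Then the eigenvalues of $R_{\varphi_n+\psi_{r_n}}$ tending to $\rho$ coincide, with multiplicities and up to $o(r_n)$, with those of the form
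\[
E_n\ni u\mapsto\langle R_{\varphi_n}u,u\rangle+r_n\alpha_\psi(\rho)|u(x_0)|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Write $r=r_n$ and $\Delta:=[x_0-\sqrt r,x_0+\sqrt r]$. By \eqref{KSk}, the operators $Q_{\varphi_n+\psi_r}$, $Q_{\varphi_n}$ and $Q_{\psi_r}$ differ by $O(r^{1/4})$, in the Hilbert--Schmidt norm, from
\[
\one_{\Delta^c}Q_{\varphi_n}\one_{\Delta^c}+\one_\Delta Q_{\psi_r}\one_\Delta,\qquad
\one_{\Delta^c}Q_{\varphi_n}\one_{\Delta^c},\qquad \one_\Delta Q_{\psi_r}\one_\Delta,
\]
respectively. As $Q_{\psi_r}$ is unitarily equivalent to $Q_\psi$, this proves (a).

For (b) write $R:=R_{\varphi_n+\psi_r}$, $e:=e_\psi$ and $b:=b_\psi$. Let $(u^k)$ be an orthonormal eigenbasis of $E_n$, with eigenvalues $\rho_k$, and put
\[
\xi_k:=u^k(x_0),\qquad v^k:=(u^k)^{\psi_r},\qquad w^k:=(R-\rho_k)v^k .
\]
By \eqref{tail} and Lemma~\ref{lem-def}, $\langle v^k,v^l\rangle=\delta_{kl}+O(r)$, the function $w^k$ is supported in $\supp\psi_r$, and for $y\in\supp\psi$ one has, uniformly,
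\begin{align*}
v^k(x_0+ry)&=\diag\big(\overline{e(y)},e(y)\big)\xi_k+o(1),\\
w^k(x_0+ry)&=2i\rho\,b(y)\sigma_3\xi_k+o(1).
\end{align*}
As $\int\Im e^2=\int\psi'=0$ and $|e|^2-\Re e^2=2b^2$, it follows that
\begin{equation}\label{wv}
\langle w^k,v^l\rangle=-2\rho r\|b\|^2\langle\xi_k,\xi_l\rangle+o(r).
\end{equation}

Choose $\delta>0$ such that $\rho-2\delta>s_1(\psi)$ and $\rho$ is the only point of $\spec R_\varphi$ in $[\rho-2\delta,\rho+2\delta]$. Let $\Pi$ be the spectral projection of $R$ for this interval. By (a), for large $n$ its rank is $\dim E_n$, and the corresponding eigenvalues tend to $\rho$. Let $h$ be a continuous function with $h(s)=0$ for $|s-\rho|\le\delta$ and $h(s)=1/(s-\rho)$ for $|s-\rho|\ge2\delta$. Then
\[
(I-\Pi)v^k=h(R)w^k+o(\sqrt r)=O(\sqrt r).
\]
So the vectors $\Pi v^k$ form a basis of $\ran\Pi$ with Gram matrix $I+O(r)$, and
\begin{equation}\label{eff}
\langle(R-\rho)\Pi v^k,\Pi v^l\rangle=(\rho_k-\rho)\delta_{kl}+\langle w^k,v^l\rangle-\langle h(R)w^k,w^l\rangle+o(r).
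\end{equation}

Let $Ug(x):=r^{-1/2}g((x-x_0)/r)$. For a fixed compactly supported $g\in L^2$ one has $\|(R-R_{\psi_r})Ug\|\le C\|Ug\|_{L^1}\to0$. Hence $U^*RU\to R_\psi$ strongly, and $U^*h(R)U\to h(R_\psi)=(R_\psi-\rho)^{-1}$ strongly. The Hermitian form $\cc^2\ni\xi\mapsto\langle(\rho-R_\psi)^{-1}b\xi,b\xi\rangle$ is invariant under $\cJ$, so it is a multiple of $|\xi|^2$. Taking $\xi=(0,1)$ we see that the factor is $\rho\langle(\rho^2-T_\psi)^{-1}b,b\rangle$. Therefore
\[
-\langle h(R)w^k,w^l\rangle=4\rho^3r\,\langle(\rho^2-T_\psi)^{-1}b,b\rangle\,\langle\xi_k,\xi_l\rangle+o(r).
\]
Together with \eqref{wv} this turns the right-hand side of \eqref{eff} into
\[
(\rho_k-\rho)\delta_{kl}+r\alpha_\psi(\rho)\langle\xi_k,\xi_l\rangle+o(r).
\]
This matrix is $o(1)$, so the orthonormalization of the basis changes it by $o(r)$ only.
\end{proof}

The following lemma says that small bumps act on different eigenvalues independently.

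\begin{lemma}\label{lem-ind}
Let $\rho_1,\dots,\rho_k>1$ be distinct, and let $c_1,\dots,c_k\in\rr$ be not all zero. Then $\sum_jc_j\alpha_\psi(\rho_j)\ne0$ for all sufficiently small $\psi\in\cB\setminus\{0\}$.
\end{lemma}

\begin{proof}
We drop the subscript $\psi$. Complex conjugation transforms $T$ into $SS^*=T^{-1}$, and $b$ is real. So the spectral measure of $b$ for $T$ is invariant under $s\mapsto1/s$, and
\[
\sum_jc_j\alpha(\rho_j)=\langle\Psi(T)b,b\rangle,\qquad
\Psi(s):=\sum_jc_j\rho_j\Big(\frac{\rho_j^2+s}{\rho_j^2-s}+\frac{\rho_j^2s+1}{\rho_j^2s-1}\Big).
\]
The rational function $\Psi$ has a pole, so it is not identically zero. Since $\Psi(s)=\Psi(1/s)$, it has one strict sign on a punctured neighborhood of $1$. As $\spec T$ shrinks to $\{1\}$ for $\psi\to0$, it remains to check that $Tb\ne b$, that is, $(S-S^*)b\ne0$. But \eqref{KSk} gives $x\,(S-S^*)b(x)\to-\frac2\pi\|b\|^2\ne0$ for $x\to\infty$.
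\end{proof}

\section{Moving a single eigenvalue}\label{sec-move}

Fix $c_*>1$. If $s_1(\varphi)$ is simple, then $|\omega(u)|$ has the same value for all normalized eigenfunctions $u$ associated with $s_1(\varphi)$, because $\omega(\cJ u)=\cJ\omega(u)\perp\omega(u)$. We denote this value by $\omega_\varphi$. It depends continuously on $\varphi$.

\begin{lemma}\label{lem-start}
There is a bounded open set $\cO\subset\cB$ such that $s_1(\cO)\supset(1,c_*]$ and, for all $\varphi\in\cO$, the value $s_1(\varphi)$ is simple and $\omega_\varphi>0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cB$ with $|\varphi|\le1$, and let $\ell$ be the length of its graph over $[-1,1]$. For $g=\bar e_\varphi\one_{[-1,1]}$ one has $\|g\|^2=\ell$ and $|S_\varphi g|\ge\ell/(17\pi)$ on $[2,3]$. So $s_1$ is unbounded, and we can fix $\varphi_*$ with $s_1(\varphi_*)>c_*$. Let $\cO$ be the set of all profiles with $\|\varphi'\|_\infty<\|\varphi_*'\|_\infty+1$, simple $s_1(\varphi)$ and $\omega_\varphi>0$. This set is open. Let $c\in(1,c_*]$; we show that $c\in s_1(\cO)$.

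Let $t_0>0$ be the smallest number with $s_1(t_0\varphi_*)=c$. Take $t_n\uparrow t_0$ with $t_n<t_0$, and put $\varphi_n:=t_n\varphi_*$. Then $\delta_n:=c-s_1(\varphi_n)$ is positive and tends to $0$. Along a subsequence, normalized eigenfunctions for $s_1(\varphi_n)$ converge to an eigenfunction $u$ of $R_{t_0\varphi_*}$. Choose $x_0<1$ close to $1$ with $u(x_0)\ne0$, and choose $\psi\ne0$ with $\|\psi'\|_\infty<1$ and $s_1(\psi)<c$. For
\[
r_n:=\frac{2\delta_n}{\alpha_\psi(c)|u(x_0)|^2}
\]
Lemma~\ref{lem-probe}(b) gives $s_1(\varphi_n+\psi_{r_n})\ge c+\delta_n+o(\delta_n)>c$. For a fixed large $n$ the function $r\mapsto s_1(\varphi_n+\psi_r)$ is continuous, and by Lemma~\ref{lem-probe}(a) it tends to $c-\delta_n$ for $r\to0^+$. So it equals $c$ at some $r_n'\in(0,r_n)$. The form $u\mapsto|u(x_0)|^2$ has rank at most two. Hence Lemma~\ref{lem-probe} and the min-max principle give
\[
s_2(\varphi_n+\psi_{r_n'})\le c-\delta_n+o(r_n')<c
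\]
for large $n$. We have thus found a profile $\varphi$, with the required bound on the slope, for which $s_1(\varphi)=c$ is simple.

Let $u$ be a corresponding normalized eigenfunction. For small $\tau>0$ the map $w\mapsto w/(1-\tau w)$ sends the graph of $\varphi$, completed by $\infty$, to that of a profile $\varphi_\tau$, and $\varphi_\tau\to\varphi$ for $\tau\to0$. By \eqref{moeb}, $R_{\varphi_\tau}$ is unitarily equivalent to $R_\varphi$, and the transformed eigenfunction satisfies
\[
\big|u_\tau\big(x/(1-\tau x)\big)\big|=|1-\tau x|\,|u(x)|,\qquad |x|\ge1.
\]
Letting $x\to1/\tau$ we obtain $\omega_{\varphi_\tau}=|u(1/\tau)|/\tau$. This is nonzero for some arbitrarily small $\tau$, and then $\varphi_\tau\in\cO$.
\end{proof}

We call $\varphi\in\cB$ \emph{$k$-generic} if $s_1(\varphi),\dots,s_k(\varphi)$ are simple and the differentials of $s_1,\dots,s_k$ at $\varphi$ are linearly independent. This is an open condition. By Lemma~\ref{lem-had}, all profiles in $\cO$ are $1$-generic.

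\begin{lemma}\label{lem-gen}
Let $\varphi$ be $k$-generic with $s_{k+1}(\varphi)>1$. Then every neighborhood of $\varphi$ contains a $(k+1)$-generic profile with the same values of $s_1,\dots,s_k$.
\end{lemma}

\begin{proof}
Put $\rho_j:=s_j(\varphi)$, $\rho:=\rho_{k+1}$ and $E:=\ker(R_\varphi-\rho)$. For $j\le k$ let $u^j$ be a normalized eigenfunction for $\rho_j$. Choose $\eta_1,\dots,\eta_k\in\cB$ with $\rd s_j(\varphi)\eta_l=\delta_{jl}$. The implicit function theorem (the unknown is finite-dimensional) gives, for small $\psi\in\cB$, a $C^1$ function $t(\psi)\in\rr^k$ such that the profile
\[
\pi(\psi):=\varphi+\psi+\sum_lt_l(\psi)\eta_l
\]
satisfies $s_j(\pi(\psi))=\rho_j$ for all $j\le k$, and
\[
|t(\psi)|\le C\max_{j\le k}|s_j(\varphi+\psi)-\rho_j|.
\]

Choose $x_0<1$ to the right of the supports of $\varphi$ and of all $\eta_l$, such that the form $q(u):=|u(x_0)|^2$ is nonzero on $E$. Fix a small $\psi\ne0$ and let $r\to0^+$. By Lemma~\ref{lem-probe}, $t(\psi_r)=O(r)$. Apply that lemma again, now to the profiles $\varphi+\sum_lt_l(\psi_r)\eta_l$, and combine it with the usual first-order perturbation theory. For the simple eigenvalues we obtain
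\[
t_j(\psi_r)=-r\alpha_\psi(\rho_j)|u^j(x_0)|^2+o(r).
\]
The eigenvalues of $R_{\pi(\psi_r)}$ near $\rho$ are then $\rho+r\theta+o(r)$, where $\theta$ runs through the eigenvalues of the form
\[
H_\psi:=\alpha_\psi(\rho)\,q-\sum_{j\le k}\alpha_\psi(\rho_j)|u^j(x_0)|^2\,q_j\quad\text{on }E.
\]
Here $q_j$ is the form of the derivative of $R_\varphi$ in the direction $\eta_j$. It does not depend on $\psi$.

Assume that $\dim E>2$. Then $q$ is not a multiple of the identity, as it is nonzero and has rank at most two. Take a real linear functional on Hermitian forms which vanishes on the identity but not on $q$. By Lemma~\ref{lem-ind} it does not vanish on $H_\psi$ for small $\psi\ne0$. Hence the eigenvalue $\rho$ splits. So there are $k$-generic profiles, arbitrarily close to $\varphi$ and with the same $s_1,\dots,s_k$, for which $s_{k+1}$ has a smaller multiplicity. After finitely many such steps we may assume that $\dim E=2$.

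In this case Lemma~\ref{lem-ind}, applied to the trace of $H_\psi$, gives $s_{k+1}(\pi(\psi_r))\ne\rho$ for small $\psi\neq0$ and small $r$. The $C^1$ path $[0,1]\ni\tau\mapsto\pi(\tau\psi_r)$ stays in an arbitrarily small neighborhood of $\varphi$ if $\psi$ is small. Along it $s_1,\dots,s_k$ are constant, while $s_{k+1}$ is simple and not constant. A point of the path at which $s_{k+1}$ has a nonzero derivative is $(k+1)$-generic.
\end{proof}

We can now prove the inverse spectral result announced in the introduction.

\begin{theorem}\label{thm-inv}
Let $\theta_1,\theta_2,\ldots\in(1,c_*)$. There are compact sets $\cK_k\subset\cO$, finite sets $Z_k\subset(\theta_k,\infty)$ and numbers $\delta_k>0$ such that:
\begin{itemize}
\item[(i)] $s_1(\cK_k)\supset[\theta_k,c_*]$;
\item[(ii)] $s_j(\varphi)\in Z_k\cup[1,\theta_k]$ for all $\varphi\in\cK_k$ and all $j\ge2$;
\item[(iii)] the closed $\delta_k$-neighborhoods $X_k$ of $Z_k$ are pairwise disjoint.
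\end{itemize}
\end{theorem}

\begin{proof}
Let $\cO'\subset\cO$ be open with $s_1(\cO')\supset(1,c_*]$, let $\theta\in(1,c_*)$, and let $Y$ be a finite set. We claim that there are a compact $\cK\subset\cO'$ and a finite $Z\subset(\theta,\infty)\setminus Y$ which satisfy (i) and (ii) with $\theta$ in place of $\theta_k$.

Indeed, let $c\in[\theta,c_*]$ and take $\varphi\in\cO'$ with $s_1(\varphi)=c$. For some $n_0$ one has $s_{n_0}<\theta$ in a neighborhood of $\varphi$. Applying Lemma~\ref{lem-gen} at most $n_0$ times in this neighborhood, we may assume that $\varphi$ is $n$-generic with $s_{n+1}(\varphi)<\theta$ for some $n$. Then $(s_1,\dots,s_n)$ are local coordinates on a suitable $n$-dimensional affine subspace through $\varphi$. So $\cO'$ contains a compact arc on which $s_1$ runs through a neighborhood of $c$, the functions $s_2,\dots,s_n$ have constant values outside $Y$, and $s_{n+1}<\theta$. Finitely many of these neighborhoods cover $[\theta,c_*]$. Take for $\cK$ the union of the corresponding arcs, and for $Z$ the set of those constant values which exceed $\theta$. This proves the claim.

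We now proceed by induction. Assume that compact sets $X_1,\dots,X_{k-1}\subset(1,\infty)$ are constructed and that the open set
\[
\cO_k:=\{\varphi\in\cO:\ s_j(\varphi)\notin X_1\cup\dots\cup X_{k-1}\text{ for all }j\ge2\}
\]
satisfies $s_1(\cO_k)\supset(1,c_*]$. For $k=1$ this is Lemma~\ref{lem-start}. Apply the claim twice, with $\cO'=\cO_k$ and $\theta=\theta_k$, to obtain $(\cK_k,Z_k)$ and $(\cK',Z')$ with $Z'\cap Z_k=\emptyset$. By construction $Z_k$ does not meet $X_1,\dots,X_{k-1}$. Choose $\delta_k$ so small that $X_k$ lies in $(\theta_k,\infty)$ and meets neither these sets nor $Z'$. Then $\cO_{k+1}$ contains $\cK'$ and all $\varphi\in\cO_k$ with $s_1(\varphi)\le\theta_k$. Hence $s_1(\cO_{k+1})\supset(1,c_*]$.
\end{proof}

\section{Curves with a prescribed exceptional set}

\begin{theorem}\label{thm-main}
Let $N$ satisfy \eqref{cond}. Then there is a Lipschitz curve $\Sigma$, of class $C^\infty$ outside one point, with $N(\Sigma)=N$.
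\end{theorem}

\begin{proof}
The set $G:=\{\lambda>1:\ 4/\lambda^2\in N\}$ is a bounded $G_\delta$ set. By Theorems~\ref{thm-crit} and~\ref{thm-nec}, it suffices to construct $\Sigma$ such that, for $\lambda>1$, the operator $\cR-\lambda$ is admissible if and only if $\lambda\notin G$. If $G$ is empty, we take a circle and use \cite[Thm.~4.4]{BPZ}. Otherwise fix $c_*>\sup G$.

\smallskip
\emph{Step 1: the curve.}
Write $G=\bigcap_nU_n$ with decreasing open sets $U_n\subset(1,c_*)$. Cover each $U_n$ by countably many compact intervals, with slightly larger concentric intervals lying in $U_n$ and forming a locally finite family in $U_n$. Enumerate the intervals for all $n$ in one sequence $(Y_k)_{k\ge1}$, and denote the larger ones by $Y_k'$. Each point of $G$ lies in infinitely many $Y_k$, and any other point lies in only finitely many $Y_k'$.

Choose $\theta_k\in(1,\min Y_k]$ with $\theta_k\to1$ and apply Theorem~\ref{thm-inv}. After decreasing $\delta_k$ we may assume that $\delta_k\le 1/k$ and that $Y_k'$ contains the $\delta_k$-neighborhood of $Y_k$. Then each $\lambda\in(1,\infty)\setminus G$ satisfies
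\begin{equation}\label{away}
\dist\big(\lambda,\ Y_k\cup Z_k\cup[1,\theta_k]\big)\ge\delta_k\quad\text{for all large }k.
\end{equation}

Put $\ell_k:=2^{-5k}\delta_k^4$ and $J_k:=[2^{-k},2^{-k}+\ell_k]$, so that $\dist(J_k,J_l)\ge2^{-k-2}$ for $l\ne k$. Take a large integer $M=M_k$ and set
\[
L=L_k:=\frac{\ell_k}M,\qquad r=r_k:=\frac1{M^2\sqrt{\log M}} .
\]
We require that
\begin{equation}\label{small}
r\le\frac L{16},\qquad \frac{rM}L=\frac1{\ell_k\sqrt{\log M}}\le4^{-k}\delta_k^2 .
\end{equation}
One more lower bound for $M_k$, which does not involve the other $M_l$, will be imposed in Step~3. Divide $J_k$ into $M$ cells $\Delta$ of length $L$, with centers $x_\Delta$. Assign to them profiles $\varphi_\Delta\in\cK_k$ such that the numbers $s_1(\varphi_\Delta)$ belong to $Y_k$ and each point of $Y_k$ is within $c_*/M$ of one of them. Define
\[
F_\Delta(x):=r\,\varphi_\Delta\Big(\frac{x-x_\Delta}r\Big),\qquad
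F:=\sum_k\sum_{\Delta\subset J_k}F_\Delta,\qquad E:=\bigcup_\Delta\supp F_\Delta .
\]
Since $\cO$ is bounded, $F$ is Lipschitz with a constant independent of the $M_k$. It is smooth outside $0$.

Take $w_0\in\cc$ outside the graph of $F$, and let $\Sigma$ be the closure of the image of this graph under $w\mapsto1/(w_0-w)$. It is a Lipschitz curve, smooth outside one point. Put $\xi:=1/(w_0-\zeta_F)$ and $p:=e_F/(\zeta_F-w_0)$, so that $p^2=\xi'$. By \eqref{moeb}, the unitary map
\[
\cH\ni g\mapsto(p\cdot g_1\circ\xi,\ \bar p\cdot g_2\circ\xi)\in L^2(\rr,\cc^2)
\]
transforms $\cR$ into $R:=R_F$, and we use it to identify the two spaces. Then
\[
C_c^\infty(\rr\setminus\{0\},\cc^2)\subset\cV\subset L^2\cap L^4,
\]
and $\|f\|_\cV\le C\|f\|_{H^{1/2}(\rr)}$ for all smooth $f$ supported in a subinterval of $(0,1)$ on which $F=0$.

\smallskip
\emph{Step 2: $R-\lambda$ is admissible for $\lambda\in(1,\infty)\setminus G$.}
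Write
\[
Q_F=\sum_kD_k+X,\qquad D_k:=\sum_{\Delta\subset J_k}\one_\Delta Q_F\one_\Delta=\sum_{\Delta\subset J_k}\one_\Delta Q_{F_\Delta}\one_\Delta .
\]
The kernel of $X$ is bounded by $C/|x-y|$. It vanishes if $x$ and $y$ lie in the same cell, or if both lie outside $E$. The pairs with $x$ or $y$ in $E\cap J_k$ contribute at most $CrM/L$ to its squared $L^2$ norm. The pairs with $x\in J_k$ and $y\in E\setminus J_k$ contribute at most $C2^k\ell_k$. By \eqref{small}, $X$ is a Hilbert--Schmidt operator, and
\begin{equation}\label{HS}
\|\one_{J_k}X\|_{\mathrm{HS}}\le C2^{-k}\delta_k .
\end{equation}
In the same way, $\|Q_{F_\Delta}-\one_\Delta Q_{F_\Delta}\one_\Delta\|\le C2^{-k}\delta_k$ for $\Delta\subset J_k$.

The spectrum of $Q_{F_\Delta}$ consists of numbers $\pm\kappa(s)$ with $s\in Y_k\cup Z_k\cup[1,\theta_k]$, and $\kappa'\ge1$. By \eqref{away} there is $k_0$ such that
\[
\dist\big(\kappa(\lambda),\spec D_k\big)\ge\delta_k/2\quad\text{for all }k\ge k_0 .
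\]
So the self-adjoint block diagonal operator $T_1:=\sum_{k\ge k_0}D_k-\kappa(\lambda)$ is injective, and its inverse is bounded from the Hilbert space
\[
\mathcal Y:=\Big\{f:\ \|f\|^2+\sum_k\delta_k^{-2}\|\one_{J_k}f\|^2<\infty\Big\}
\]
to $L^2$. By H\"older's inequality and the choice of $\ell_k$ one has $L^2\cap L^4\subset\mathcal Y$. Let
\[
T:=Q_F-\kappa(\lambda)=(R-\lambda)(R+\lambda^{-1})R^{-1}.
\]
By \eqref{HS}, the difference $T-T_1=X+\sum_{k<k_0}D_k$ is a Hilbert--Schmidt operator from $L^2$ to $\mathcal Y$. Lemma~\ref{lem-abs} now shows that the space
\[
\ker T=\ker(R-\lambda)\oplus\ker(R+\lambda^{-1})
\]
is finite-dimensional and that $\mathcal Y\cap(\ker T)^\perp\subset\ran T\subset\ran(R-\lambda)$.

Let $f\in\cV$ be orthogonal to $\ker(R-\lambda)$. Then $f':=(R+\lambda^{-1})f$ belongs to $L^2\cap L^4$ and is orthogonal to $\ker T$. Hence $f'\in\ran(R-\lambda)$, and
\[
(\lambda+\lambda^{-1})f=f'-(R-\lambda)f\in\ran(R-\lambda).
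\]

\smallskip
\emph{Step 3: $R-\lambda$ is not admissible for $\lambda\in G$.}
Below, $C_k$ denotes constants which depend only on $k$, $\ell_k$, $\theta_k$, $c_*$ and $\cO$. In particular, they do not depend on $\lambda$ or on $M_1,M_2,\dots$

Let $\lambda\in Y_k$. Choose a cell $\Delta\subset J_k$ such that $\rho:=s_1(\varphi_\Delta)$ satisfies $|\rho-\lambda|\le c_*/M$. Let $u$ be a normalized eigenfunction of $R_{\varphi_\Delta}$ for $\rho$. Then $g(x):=r^{-1/2}u((x-x_\Delta)/r)$ is an eigenfunction of $R_{F_\Delta}$. We apply Lemma~\ref{lem-def}, translated and rescaled, and put $v_k:=g^{F-F_\Delta}$. By \eqref{tail},
\begin{equation}\label{vk}
\|v_k\|\le C_k,\qquad |v_k(x)|\le\frac{C_k\sqrt r}{|x-x_\Delta|}\quad\text{for }|x-x_\Delta|\ge2r,
\end{equation}
and
\[
\|(R-\rho)v_k\|^2\le C_kr\int_{E\setminus\Delta}\frac{\rd x}{|x-x_\Delta|^2}\le C_kr\Big(\frac r{L^2}+2^k\Big)\le\frac{C_k}{M^2}.
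\]
Therefore
\begin{equation}\label{quasi}
\|(R-\lambda)v_k\|\le C_k/M .
\end{equation}

Next we construct a test function. Fix a smooth nondecreasing function $\vartheta$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put
\begin{gather*}
\phi(x):=\vartheta(x/r)-\vartheta(4x/L),\qquad h:=\log(L/r),\\
f_k(x):=h^{-1/2}\phi(x-x_\Delta)\,\frac{\omega(u)}{|\omega(u)|}.
\end{gather*}
The Fourier transform of $\phi$ satisfies $|\tau\widehat\phi(\tau)|\le C\min\{L|\tau|,1,(r|\tau|)^{-1}\}$, so $\|\phi\|^2_{H^{1/2}}\le Ch$. The function $f_k$ is supported in $[x_\Delta+r,x_\Delta+L/2]$, where $F=0$ and $v_k=g$. Hence $\|f_k\|_\cV\le C$, with $C$ independent of $k$. Since $\phi=1$ on $[2r,L/4]$, the second estimate in \eqref{tail} gives
\[
|\langle f_k,v_k\rangle|\ge\sqrt{r/h}\;(\omega_kh-C_k),\qquad \omega_k:=\min_{\varphi\in\cK_k}\omega_\varphi>0 .
\]
For fixed $k$ and $M\to\infty$ one has $h\sim\log M$ and $M\sqrt{rh}\sim(\log M)^{1/4}\to\infty$. Our last requirement on $M_k$ is that it be so large that the last estimate implies
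\begin{equation}\label{pair}
|\langle f_k,v_k\rangle|\ge kC_k/M,
\end{equation}
where $C_k$ is the largest of the constants in \eqref{vk} and \eqref{quasi}.

Now let $\lambda\in G$, so that $\lambda\in Y_k$ for infinitely many $k$. Assume that $R-\lambda$ is admissible. In the following, $C$ may depend on $\lambda$ and $\Sigma$, but not on $k$. By the closed graph theorem, each $f\in\cV$ orthogonal to $\ker(R-\lambda)$ has the form $(R-\lambda)y$ with $\|y\|\le C\|f\|_\cV$. Hence
\begin{equation}\label{apriori}
|\langle f,v_k\rangle|\le C\|f\|_\cV\,\|(R-\lambda)v_k\|.
\end{equation}
Choose a basis $(u^j)$ of $\ker(R-\lambda)$ and $y_j\in C_c^\infty(\rr\setminus\{0\},\cc^2)$ with $\langle y_j,u^l\rangle=\delta_{jl}$. The intervals $J_k$ shrink to $0$, so \eqref{vk} gives $|\langle y_j,v_k\rangle|\le CC_k/M_k$ for large $k$. Apply \eqref{apriori} to
\[
f=f_k-\sum_j\langle f_k,u^j\rangle y_j,
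\]
which is bounded in $\cV$ uniformly in $k$. With \eqref{quasi} we obtain $|\langle f_k,v_k\rangle|\le CC_k/M_k$. This contradicts \eqref{pair} for large $k$.
\end{proof}

Theorems~\ref{thm-nec} and~\ref{thm-main} together give the statement (B). We finish with the second half of (C).

\begin{corollary}\label{cor-null}
For any $c>1$ there is a Lipschitz curve $\Sigma$ such that $B$ is self-adjoint for almost all $(\eps,\mu)\in\rr^2$, although $\Lambda$ is not Fredholm whenever $\eps^2-\mu^2\in[4/c,4c]$.
\end{corollary}

\begin{proof}
Let $N_0\ni4$ be a dense $G_\delta$ subset of $[4/c,4]$ of measure zero. Apply Theorem~\ref{thm-main} to $N:=N_0\cup\{16/d:\ d\in N_0\}$. The set $N_F(\Sigma)$ is closed in $(0,\infty)$ and contains $N$, so it contains $[4/c,4c]$.
\end{proof}

\end{document}
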